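\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\newcommand{\al}{\widetilde{\alpha}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Minimal exponent, sectional Milnor numbers, and local vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the minimal exponent in terms of the Milnor numbers of general linear sections, for three classes of isolated singularities of any dimension and multiplicity. These include all singularities that are stably Newton non-degenerate. The bound replaces the largest polar invariants in Teissier's inequality by their means. We also show that the corresponding inequality for a single hyperplane section is false.
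\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\fm^2\subseteq\CC\{x_1,\ldots,x_n\}$, with $n\geq2$, define a hypersurface $D$ with an isolated singularity, and let $\al(f)$ be its minimal exponent. By \cite{MP}, any lower bound for $\al(f)$ limits the generation level of the Hodge filtration on $\mathscr{O}(*D)$ and yields local vanishing for forms with log poles. One would therefore like sharp lower bounds in terms of elementary invariants.

For the log canonical threshold of an ideal, such bounds are given by its multiplicity \cite{dFEM} and its mixed multiplicities \cite{DP}. For the minimal exponent, the closest result is
$$\al(f)\geq\al(f|_H)+\frac{1}{1+\theta(f)},$$
where $H$ is a general hyperplane and $\theta(f)$ is the largest polar invariant of $f$. It was conjectured by Teissier and proved by Dirks and Musta\c{t}\u{a} \cite{DM}, after work of Loeser \cite{Loeser}. Thresholds of ideals built from the Jacobian ideal are compared with $\al(f)$ in \cite{CKM} and \cite{Mustata}.

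\medskip
\noindent{\bf Mean polar invariants.}
Let $\mu^{(k)}$ be the Milnor number of the restriction of $f$ to a general $k$-plane, with $\mu^{(0)}=1$, and put
$$S(f):=\sum_{k=1}^n\frac{\mu^{(k-1)}}{\mu^{(k-1)}+\mu^{(k)}}.$$
The analogue of the inequality in \cite{DP} is
\begin{equation*}
\al(f)\geq S(f).\tag{$\star$}
\end{equation*}
Since $\mu^{(n)}/\mu^{(n-1)}$ is a weighted mean of the polar invariants \cite{T1}, this strengthens the bound obtained by iterating \cite{DM}. It is an equality for all Brieskorn polynomials $\sum x_i^{a_i}$. We claim no originality for the question of whether $(\star)$ holds.

Call $f$ \emph{non-degenerate} if, in some system of coordinates, it is convenient and non-degenerate for its Newton polyhedron in the sense of \cite{Kou}. Call it \emph{stably non-degenerate} if this becomes true after adding squares of new variables.

\begin{intro-theorem}\label{main}
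The inequality $(\star)$ holds in each of the following cases.
\begin{enumerate}
\item[(i)] $f$ is stably non-degenerate.
\item[(ii)] $f$ is a general linear combination of polynomial generators of the ideal $(q_1,\ldots,q_s)^k+\fm^d$. Here the $q_j$ are forms of degree $a$ defining a smooth complete intersection in $\PP^{n-1}$, and $k\geq2$, $ak\leq d$, $as\leq n$.
\item[(iii)] $n\geq3$ and $f=f_m+f_{m+b}+\cdots$, with $f_i$ homogeneous of degree $i$ and $b\geq1$, where $\{f_m=0\}\subseteq\PP^{n-1}$ has only isolated non-degenerate singular points and $f_{m+b}$ vanishes at none of them.
\end{enumerate}
\end{intro-theorem}

\begin{intro-corollary}\label{milnor}
For $f$ as in Theorem~\ref{main}, with Milnor number $\mu$, we have
$$\al(f)\geq\frac{n}{1+\sqrt[n]{\mu}},$$
with equality if and only if the projectivized tangent cone of $D$ is smooth.
\end{intro-corollary}

Theorem~A and Corollary~C of \cite{MP} are the following statements with $\al(f)$ in place of $S(f)$. We therefore obtain:

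\begin{intro-corollary}
For $f$ as in Theorem~\ref{main}, the Hodge filtration on $\mathscr{O}(*D)$ is generated at level $n-1-\lceil S(f)\rceil$. If $\pi\colon Y\to\CC^n$ is a log resolution of $D$ that is an isomorphism away from $D$, and $E=(\pi^*D)_{\rm red}$, then near the origin
$$R^i\pi_*\Omega_Y^{n-i}(\log E)=0\quad\text{for}\quad i>n-1-\lceil S(f)\rceil.$$
\end{intro-corollary}

\noindent{\bf Weights.}
These results rest on an estimate that needs no non-degeneracy. For real weights $w_1,\ldots,w_n\geq0$, let $\wt_w(f)$ be the smallest weight of a monomial occurring in $f$.

\begin{intro-theorem}\label{weights}
For every isolated singularity $f$, every system of coordinates, and all weights $w_i\geq0$, we have
$$w_1+\cdots+w_n\geq S(f)\cdot\wt_w(f).$$
\end{intro-theorem}

Suppose that $\wt_w(f)=1$. If all $w_i$ lie in $(0,1/2]$, the theorem follows from the weighted B\'ezout inequality and the convexity of $\log(1/t-1)$. That function is concave beyond $1/2$, and such weights arise naturally under stabilization; see \S\ref{scn:proof}. We handle them by truncating the weights to $[t,1-t]$ and averaging over $t$ against $(1-2t)\,dt$.

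\medskip
\noindent{\bf The general case.}
Theorem~\ref{main} falls short of proving $(\star)$ for all isolated singularities. In particular, not every singularity is stably non-degenerate, by McLean and Smith \cite{MS}. In \S\ref{scn:general} we prove two facts about the general problem. First, $\theta(f)$ cannot be replaced by $\mu^{(n)}/\mu^{(n-1)}$ in the theorem of \cite{DM}, so the obvious induction fails. Second, it would suffice to prove $(\star)$ up to an error $o(n)$.

\section{Preliminaries}

By finite determinacy, we may take $f$ to be a polynomial when needed. We write $f\oplus g$ for the sum of two functions in disjoint sets of variables. The definition of $S$ also makes sense for $n=1$.

\subsection{Sectional Milnor numbers}
Teissier \cite{T2} showed that the ratios $\mu^{(k)}/\mu^{(k-1)}$ are nondecreasing in $k$. The first one is $\operatorname{mult}(f)-1\geq1$. Setting
$$\rho_k:=\frac{\mu^{(k-1)}}{\mu^{(k-1)}+\mu^{(k)}}\quad\text{and}\quad\lambda(t):=\log\frac{1-t}{t}\quad(0<t<1),$$
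we thus have
\begin{equation}\label{eq:rho}
\frac12\geq\frac1{\operatorname{mult}(f)}=\rho_1\geq\cdots\geq\rho_n\quad\text{and}\quad\log\mu^{(k)}=\sum_{i\leq k}\lambda(\rho_i).
\end{equation}
The following is a standard consequence of B\'ezout's inequality.

\begin{lemma}\label{bezout}
If $1>w_1\geq\cdots\geq w_n>0$ and $\wt_w(f)\geq1$, then
$$\log\mu^{(k)}\geq\lambda(w_1)+\cdots+\lambda(w_k)\quad\text{for all }k.$$
\end{lemma}

\begin{proof}
On a general $k$-plane, $x_1,\ldots,x_k$ are coordinates. Each $x_j$ with $j>k$ restricts to a linear form of weight at least $w_k\geq w_j$. The restriction $g$ of $f$ therefore has weight at least $1$, and $g_i=\partial g/\partial x_i$ has weight at least $1-w_i$. It remains to see that
$$\dim_{\CC}\CC\{x_1,\ldots,x_k\}/(g_1,\ldots,g_k)\geq\prod_{i\leq k}\frac{\wt_w(g_i)}{w_i}.$$
The right side is continuous in $w$ and invariant under scaling, so we may assume that the $w_i$ are positive integers. The substitution $x_i\mapsto x_i^{w_i}$ multiplies the left side by $\prod_{i\leq k}w_i$ and turns $g_i$ into a series of order $\wt_w(g_i)$. Finally, the intersection multiplicity of $k$ hypersurfaces is at least the product of their multiplicities.
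\end{proof}

\subsection{Minimal exponents}
We use three known results.
\begin{enumerate}
\item[(M1)] We have $\al(f\oplus g)=\al(f)+\al(g)$; see \cite{S2}.
\item[(M2)] If $f\in\fm^2$ is convenient and non-degenerate in the given coordinates, then $\al(f)=1/c$, where $(c,\ldots,c)$ lies on the boundary of the Newton polyhedron; see \cite{EL}, \cite{S1}. Equivalently, $\al(f)$ is the minimum of $\sum w_i$ over all $w$ with $\wt_w(f)\geq1$.
\item[(M3)] Take a log resolution of $D$ that is an isomorphism away from $D$ and on which the strict transform of $D$ is smooth. Then $\al(f)\geq\min A(F)/\operatorname{ord}_F(f)$, where $F$ runs over the exceptional divisors and $A(F)$ is the log discrepancy over $\CC^n$; see \cite[Corollary~D]{MP3}.
\end{enumerate}

\section{Main results}

\subsection{An integral formula}
For $a\geq0$ and $0<t\leq1/2$, let $a^{[t]}$ be the point of $[t,1-t]$ nearest to $a$.

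\begin{lemma}\label{identity}
For every $a\geq0$, we have
$$\int_0^{1/2}\big(\lambda(t)-\lambda(a^{[t]})\big)(1-2t)\,dt=\min\{a,1\}.$$
\end{lemma}

\begin{proof}
We may assume that $a\leq1$. Put $h(t)=\lambda(t)-\lambda(a^{[t]})$ and $P(t)=t(1-t)$, so that $P'=1-2t$ and $P\lambda'=-1$. The function $h$ is continuous and piecewise smooth, $h(1/2)=0$, and $Ph\to0$ as $t\to0$. The integral thus equals $-\int_0^{1/2}Ph'\,dt$.

If $a\leq1/2$, then $h'=\lambda'$ on $(0,a)$ and $h'=0$ on $(a,1/2)$, which gives $a$. If $a>1/2$, then $h'=\lambda'$ on $(0,1-a)$. On $(1-a,1/2)$ we have $h'=2\lambda'$, because $\lambda(1-t)=-\lambda(t)$. This gives $(1-a)+2(a-1/2)=a$.
\end{proof}

\begin{proposition}\label{legendre}
If $L_f(t):=\max_{0\leq k\leq n}\big(k\lambda(t)-\log\mu^{(k)}\big)$, then
$$S(f)=\int_0^{1/2}L_f(t)(1-2t)\,dt.$$
\end{proposition}

\begin{proof}
By (\ref{eq:rho}), $L_f(t)$ is the largest partial sum of the nonincreasing sequence $\lambda(t)-\lambda(\rho_i)$. It is therefore the sum of the positive terms. Since $\rho_i\leq1/2$, this sum is $\sum_i\big(\lambda(t)-\lambda(\rho_i^{[t]})\big)$, and Lemma~\ref{identity} applies.
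\end{proof}

\begin{corollary}\label{super}
We have $S(f\oplus g)\geq S(f)+S(g)$. In particular, adding $r$ squares of new variables increases $S$ by at least $r/2$.
\end{corollary}

\begin{proof}
The restriction of $f\oplus g$ to the product of a general $i$-plane and a general $j$-plane has Milnor number $\mu^{(i)}(f)\mu^{(j)}(g)$. By upper semicontinuity, this is at least $\mu^{(i+j)}(f\oplus g)$. Hence $L_{f\oplus g}\geq L_f+L_g$, and we integrate. For the last assertion, note that $S(y^2)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
We may assume that $\wt_w(f)=1$ and $w_1\geq\cdots\geq w_n$. Fix $t\in(0,1/2]$.

We claim that $f$ has weight at least $1$ for the weights $w_i^{[t]}$. Each monomial of $f$ has degree at least $2$. If it involves a variable with $w_i>1-t$, its new weight is thus at least $(1-t)+t$. Otherwise, none of its variables has lost weight. This proves the claim.

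Lemma~\ref{bezout} now gives, for every $k$,
$$k\lambda(t)-\log\mu^{(k)}\leq\sum_{i\leq k}\big(\lambda(t)-\lambda(w_i^{[t]})\big)\leq\sum_{i\leq n}\big(\lambda(t)-\lambda(w_i^{[t]})\big).$$
The second inequality holds since $w_i^{[t]}\geq t$ and $\lambda$ is decreasing. We take the maximum over $k$ and integrate against $(1-2t)\,dt$. By Proposition~\ref{legendre} and Lemma~\ref{identity}, we obtain $S(f)\leq\sum_i\min\{w_i,1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{scn:proof}

\begin{proof}[Proof of {\rm(i)}]
Suppose that $\widetilde f=f\oplus(y_1^2+\cdots+y_r^2)$ is non-degenerate. Theorem~\ref{weights} and (M2) give $\al(\widetilde f)\geq S(\widetilde f)$. By (M1) and Corollary~\ref{super}, we get $\al(f)+r/2\geq S(f)+r/2$.
\end{proof}

The next proof uses a familiar device that turns functions into coordinates by adding hyperbolic pairs of variables; see \cite{Stevens}.

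\begin{proof}[Proof of {\rm(ii)}]
Put $c=s/k+(n-as)/d$. We show that $S(f)\leq c\leq\al(f)$.

Write $f(x)=G(x,q(x))$ with $G(x,u)\in(u_1,\ldots,u_s)^k+(x_1,\ldots,x_n)^d$, and consider
$$\widetilde f=G(x,u)+\sum_j\eta_j\big(u_j-q_j(x)\big).$$
With $u'_j=u_j-q_j$, we have $G=f+\sum_ju'_jH_j(x,u')$, where $H_j(0)=0$. Thus $\widetilde f=f+\sum_ju'_j(\eta_j+H_j)$, which is $f$ plus $2s$ squares in suitable coordinates.

Give $x_i$, $u_j$, and $\eta_j$ the weights $1/d$, $1/k$, and $1-a/d$. Since $ak\leq d$, the function $\widetilde f$ has weight at least $1$. Corollary~\ref{super} and Theorem~\ref{weights} yield
$$S(f)+s\leq S(\widetilde f)\leq\frac nd+\frac sk+s\Big(1-\frac ad\Big)=c+s.$$

For the other inequality, take a log resolution of $\mathfrak a=(q_1,\ldots,q_s)^k+\fm^d$ that is an isomorphism away from the origin. By Bertini's theorem it is a resolution as in (M3), and $\operatorname{ord}_F(f)=\operatorname{ord}_F(\mathfrak a)$ for each exceptional divisor $F$. Write $e=\operatorname{ord}_F(\fm)$ and $\min_j\operatorname{ord}_F(q_j)=ae+\beta$, with $\beta\geq0$.

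On the blow-up of the origin, let $\tau$ be a local equation of the exceptional divisor at the center of $F$. If $\beta>0$, then $\tau$ and the $q_j/\tau^a$ are part of a coordinate system there. Hence $A(F)\geq ne+s\beta$, and this also holds if $\beta=0$. As $n\geq as$, we conclude that
$$\frac{A(F)}{\operatorname{ord}_F(f)}\geq\frac{(n-as)e+s(ae+\beta)}{\min\{de,\,k(ae+\beta)\}}\geq c.\qedhere$$
\end{proof}

In case (iii), we apply Theorem~\ref{weights} at the singular points of the projectivized tangent cone. Passing from these points to $f$ requires the following lemma.

\begin{lemma}\label{numerical}
Let $g$ be an isolated singularity in $n-1$ variables, of multiplicity at most $m$. If $p:=\mu(g)/(m-1)^{n-1}$ is at most $1$, then
$$\varepsilon:=mS(g)-(n-1)\geq\frac{m(1-p)}{m+p}.$$
\end{lemma}

\begin{proof}
On $(0,1/2]$, consider
$$\Delta(\rho)=m\rho-1-\frac{m-1}{m}\big(\lambda(1/m)-\lambda(\rho)\big).$$
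It vanishes at $1/m$, and its derivative $m-\frac{m-1}{m\rho(1-\rho)}$ has the sign of $\rho-1/m$. In particular, $\Delta\geq0$. Applying (\ref{eq:rho}) to $g$, we find
$$\varepsilon=\sum_{i=1}^{n-1}\Delta(\rho_i)-\frac{m-1}{m}\log p.$$
This settles the case $p=1$.

If $p<1$, then (\ref{eq:rho}) forces $\operatorname{mult}(g)\leq m-1$. Thus $\ell:=m-1\geq2$ and $\rho_1\geq1/\ell$. The series for the logarithm gives $\ell\log\frac{\ell}{\ell-1}\leq1+\frac1{2\ell}+\frac1{3\ell(\ell-1)}$, so
$$\Delta(\rho_1)\geq\Delta(1/\ell)=\frac1\ell-\frac{\ell}{m}\log\frac{\ell}{\ell-1}\geq\frac{1}{6m(m-1)}.$$
With $u=1-p$, we have $\log p\leq-u-u^2/2$ and $\frac{mu}{m+p}\leq\frac{mu+u^2}{m+1}$. Therefore
\begin{align*}
\frac{mu}{m+p}+\frac{m-1}{m}\log p&\leq\frac{2u-(m^2-2m-1)u^2}{2m(m+1)}\\
&\leq\frac1{2m(m+1)(m^2-2m-1)}.
\end{align*}
For $m\geq3$, the last quantity is at most $\frac1{6m(m-1)}$, and the lemma follows.
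\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $g_P$ be a local equation of $\{f_m=0\}$ at a singular point $P$. A general hyperplane section of this hypersurface is smooth, so $\mu^{(k)}=(m-1)^k$ for $k<n$. Moreover, $\mu^{(n)}=(m-1)^n+b\sum_P\mu(g_P)$ by the L\^e--Yomdin formula \cite{LM}. Hence $S(f)\leq n/m$, and for each $P$ we have
\begin{equation}\label{eq:upper}
S(f)\leq\frac{n-1}{m}+\frac1{m+bp},\quad\text{where}\quad p=\frac{\mu(g_P)}{(m-1)^{n-1}}.
\end{equation}
Note that $p\leq1$ by B\'ezout's theorem.

We now construct a log resolution. Blow up the origin; the exceptional divisor contributes $n/m$ to the minimum in (M3). Away from the points $P$, the strict transform of $D$ is smooth and transverse to it. Near $P$, the pull-back of $f$ is $\tau^m\big(g_P(y)+\tau^bv(\tau,y)\big)$, where $v$ is a unit.

Choose coordinates $y$ in which $g_P$ is convenient and non-degenerate. They can be taken algebraic, since this condition depends only on a finite jet. Then $g_P+\tau^bv$ is convenient and non-degenerate as well. A toric modification that is an isomorphism away from $P$ therefore completes the resolution near $P$.

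Each new divisor $F$ corresponds to positive weights $e$ on $\tau$ and $w$ on $y$. With $\delta=\min\{be,\wt_w(g_P)\}$, we have $A(F)=ne+\sum w_i$ and $\operatorname{ord}_F(f)=me+\delta$. Theorem~\ref{weights} gives $\sum w_i\geq S(g_P)\delta$. Since $0\leq\delta\leq be$, it follows that
$$\frac{A(F)}{\operatorname{ord}_F(f)}\geq\min\Big\{\frac nm,\ \frac{n+bS(g_P)}{m+b}\Big\}.$$
With $\varepsilon$ as in Lemma~\ref{numerical}, the second entry equals $\frac{n-1}m+\frac{m+b\varepsilon}{m(m+b)}$. By (\ref{eq:upper}) and (M3), it remains to check that
$$(m+b\varepsilon)(m+bp)\geq m(m+b).$$
This is equivalent to $\varepsilon(m+bp)\geq m(1-p)$, which follows from Lemma~\ref{numerical} because $b\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{milnor}]
The function $x\mapsto1/(1+e^x)$ is strictly convex on $[0,\infty)$. By (\ref{eq:rho}), we deduce that $S(f)\geq n/(1+\sqrt[n]\mu)$, with equality only if all $\rho_k$ coincide. In that case $\mu=(m-1)^n$, where $m=\operatorname{mult}(f)$, and this means that the projectivized tangent cone is smooth. Conversely, if it is smooth, then $\mu=(m-1)^n$ and $\al(f)=n/m$.
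\end{proof}

\subsection{The general case}\label{scn:general}

\begin{proposition}
If $f=x^7+xz^5+y^2z^2+y^5+z^6$ and $H$ is a general plane, then
$$\al(f)<\al(f|_H)+\frac{\mu^{(2)}}{\mu^{(2)}+\mu^{(3)}}.$$
\end{proposition}

\begin{proof}
The compact facets of the Newton polyhedron are the triangles
$$\{x^7,y^5,y^2z^2\},\quad\{x^7,xz^5,y^2z^2\},\quad\{xz^5,z^6,y^2z^2\}.$$
Only their vertices occur in $f$, so $f$ is non-degenerate. Kouchnirenko's formula \cite{Kou} gives
$$\mu^{(3)}=(70+70+12)-(35+41+22)+18-1=71.$$
The weights $(1/7,1/4,1/4)$ and (M2) show that $\al(f)\leq1/2+1/7$.

In the coordinates $(y,z)$, the restriction $f|_H$ is non-degenerate, with vertices $(5,0)$, $(2,2)$, and $(0,6)$. Thus $\al(f|_H)=1/2$ and $\mu^{(2)}=22-11+1=12$. Finally, $1/7<12/83$.
\end{proof}

\begin{proposition}
Suppose that $\al(f)\geq S(f)-c_n$ for every $n$ and every isolated singularity $f$ in $n$ variables, where $c_n/n\to0$. Then $(\star)$ holds for all isolated singularities.
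\end{proposition}

\begin{proof}
Apply the hypothesis to the sum of $N$ copies of $f$ in disjoint variables. By (M1) and Corollary~\ref{super}, we get $N\al(f)\geq NS(f)-c_{nN}$. Divide by $N$ and let $N$ go to infinity.
\end{proof}

\end{document}
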